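\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\sphere}{\mathbb S}
\newcommand{\G}{\mathsf G_2'}
\newcommand{\Ein}{\mathsf{Ein}}
\newcommand{\Pho}{\mathsf{Pho}^{\times}}
\newcommand{\Ann}{\mathsf{Ann}}
\newcommand{\Gr}{\mathsf{Gr}}
\newcommand{\V}{\mathcal E}
\newcommand{\K}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\cT}{\mathcal T}
\newcommand{\sL}{\mathscr L}
\newcommand{\dev}{\mathrm{dev}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\tS}{\widetilde S}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
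\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{$\G$-Slodowy Slices Beyond Hodge Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the surface group representation in $\G$ associated to a polystable $\beta$-bundle is $P_\beta$-Anosov if and only if the degree of the bundle is positive. This removes the Hodge hypothesis from a theorem of Davalo and Evans. It also shows that every equivariant alternating holomorphic curve in the pseudosphere has Anosov holonomy, answering a question of Collier and Toulisse. The proof combines a non-smooth Lyapunov function for flat sections with a sharp Schwarz--Pick inequality for the Higgs field. We then determine the quotient of the domain of discontinuity for every $\beta$-bundle of positive degree and for every $\alpha$-bundle: it is an explicit $(\RP^2\times\sphere^1)$-bundle over the surface. In particular, the finite group left undetermined by Davalo and Evans is trivial.
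\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
Let $\Sigma$ be a Riemann surface structure on a closed surface $S$ of genus $g\geq2$, and write $\Gamma=\pi_1S$. The non-abelian Hodge correspondence turns a polystable Higgs bundle on $\Sigma$ into a representation of $\Gamma$. Since it passes through a non-linear PDE, the dynamics of the representation can rarely be read off from the bundle. In particular, few families of Higgs bundles outside higher Teichm\"uller spaces are known to give \emph{Anosov} representations in the sense of \cite{Lab06,GW12}.

Collier and Toulisse \cite{CT24} found a natural candidate in the split real group $\G$. Their Higgs bundles parametrize the equivariant immersed \emph{alternating holomorphic curves} in the pseudosphere $\sphere^{2,4}$, and they asked whether the associated representations are Anosov. Davalo and Evans \cite{DE2} proved this for the fixed points of the $\mathbb C^*$-action. We treat the whole family.

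\subsection{Our focus}
A \emph{cyclic $\G$-Higgs bundle} $(\V,\Phi)$ is a sum of line bundles $\V=\bigoplus_{k=-3}^3\cL_k$, where $\cL_0=\mathcal O$, $\cL_{-k}=\cL_k^{-1}$ and $\cL_3=\cL_1\cL_2$. Its Higgs field consists of the $\K$-twisted holomorphic maps
\begin{equation}\label{eq:cyclic}
\cL_3\xrightarrow{\ \beta\ }\cL_2\xrightarrow{\ \alpha\ }\cL_1\xrightarrow{-i\sqrt2\beta}\cL_0\xrightarrow{-i\sqrt2\beta}\cL_{-1}\xrightarrow{\ \alpha\ }\cL_{-2}\xrightarrow{\ \beta\ }\cL_{-3},
\end{equation}
together with $\delta:\cL_{-2}\to\cL_3$ and $\delta:\cL_{-3}\to\cL_2$. Here $\K$ is the canonical bundle. We use the following terminology of \cite{DE1,DE2}.
\begin{itemize}
\item A \emph{$\beta$-bundle} has $\beta=1$, so that $\cL_1=\K$. We write $\cB=\cL_3$ and $d=\deg\cB$. Polystability forces $0\leq d\leq 6g-6$. These are the bundles of \cite{CT24}.
\item An \emph{$\alpha$-bundle} has $\alpha=1$, so that $\cL_2=\cL_1\K$. We write $\cT=\cL_1$ and $d=\deg\cT$. Polystability forces $|d|\leq 2g-2$.
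\end{itemize}
We call $d$ the \emph{degree}. In either family, the \emph{Hodge bundles} are those for which one of $\alpha,\beta,\delta$ vanishes identically. They form a small part of the family. For instance, when $d\geq g$ the $\beta$-bundles of degree $d$ on $\Sigma$ form a vector bundle of rank $2d-g+1$, and the Hodge bundles are its zero section \cite{CT24}.

\subsection{Main results}
The two partial flag manifolds of $\G$ are $\G/P_\beta=\Ein^{2,3}$, the space of null lines in $\R^{3,4}$, and $\G/P_\alpha=\Pho$, the space of $2$-planes on which the cross product vanishes. The flat bundle of a polystable cyclic Higgs bundle has a \emph{Frenet splitting} $\sL\oplus T\oplus N\oplus B$ into subbundles of ranks $1,2,2,2$.

\subsubsection{The Anosov property}

\begin{mainthm}[Anosov property for all $\beta$-bundles]\label{thm:A}
The representation $\rho:\Gamma\to\G$ associated to a polystable $\beta$-bundle of degree $d$ is $P_\beta$-Anosov if and only if $d>0$.
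\end{mainthm}

For $0<d<6g-6$, this was known for Hodge bundles \cite[Theorem A(i)]{DE2}, and hence, by openness, in an unspecified neighborhood of them. The case $d=6g-6$ is that of Hitchin representations. The failure for $d=0$ was observed in \cite{DE2}. In that case, a subgroup of index at most two acts through a Hitchin representation in $\mathrm{SL}(3,\R)$, and $\rho$ is $P_\alpha$-Anosov instead \cite{CT24,DE1}. We thus obtain a complete answer to the question of Collier and Toulisse.

\begin{maincor}[Holonomy of alternating curves]
The holonomy of every $\Gamma$-equivariant immersed alternating holomorphic curve $\tS\to\sphere^{2,4}$ is Anosov. In particular, it is discrete and faithful.
\end{maincor}

\subsubsection{Comparison of geometric structures}
For $\sigma\in\{\alpha,\beta\}$, a $P_\sigma$-Anosov representation has a cocompact domain of discontinuity $\Omega_\sigma\subset\G/P_\sigma$ \cite{GW12,KLP18}. We write $M_\sigma=\rho(\Gamma)\backslash\Omega_\sigma$. By Theorem \ref{thm:A} and \cite[Theorem A(ii)]{DE2}, this manifold is defined for all polystable $\sigma$-bundles other than the $\beta$-bundles of degree zero. Below, $\sphere(\cdot)$ denotes the unit circle bundle.

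\begin{mainthm}[Quotients of the domains]\label{thm:C}
Let $(\V,\Phi)$ be a polystable $\sigma$-bundle.
\begin{enumerate}[label=(\roman*)]
\item If $\sigma=\beta$ and $d>0$, then $M_\beta$ is diffeomorphic to $\PP(\sL\oplus N)\times_S\sphere(\cB)$. Moreover, the developing map constructed in \cite{DE1} from bases of pencils is a diffeomorphism onto $\Omega_\beta$.
\item If $\sigma=\alpha$, then $M_\alpha$ is homeomorphic to $\PP(\sL\oplus N)\times_S\sphere(\cT^3\K^2)$. More precisely, $\Omega_\alpha$ is the disjoint union, over $p\in\tS$, of the sets $\{\omega\in\Pho\mid\omega\cap(N_p\oplus B_p)\neq0\}$.
\end{enumerate}
\end{mainthm}

In \cite[Theorem B]{DE2}, the manifold $M_\sigma$ is described for Hodge bundles, up to a finite cover. That cover is governed by a finite group which the authors expect to be trivial, and Corollary \ref{cor:pi1} confirms this. For Hitchin representations, the last assertion of (i) is proved in \cite{DE1}. The fiber in (i) and the line bundle in (ii) differ from the ones stated in \cite{DE1,DE2}; see Remarks \ref{rem:fiber} and \ref{rem:euler}.

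The separation of strata in \cite[Theorem D]{DE2} now holds with no Hodge restriction.

\begin{maincor}[Separation of strata]\label{cor:D}
Consider two polystable $\sigma$-bundles, of positive degree if $\sigma=\beta$. If their representations lie in the same connected component of $P_\sigma$-Anosov representations, then their degrees are equal.
\end{maincor}

\subsubsection{Limit maps}
The description of the limit maps given in \cite{DE2} for $\beta$-Hodge bundles also extends.

\begin{mainthm}[Limits of Frenet frames]\label{thm:E}
Consider a polystable $\beta$-bundle with $d>0$, with limit maps $\xi^k:\partial\Gamma\to\Gr_k(\R^{3,4})$. As $p\in\tS$ tends to $y\in\partial\Gamma$,
\[
\sL_p\to\xi^1(y),\quad \sL_p\oplus B_p\to\xi^3(y),\quad T_p\oplus N_p\to\xi^4(y),\quad T_p\oplus N_p\oplus B_p\to\xi^6(y).
\]
\end{mainthm}

We also show that a $\sigma$-bundle can be Anosov for both simple roots only if $g-1$ divides $d$ (Proposition \ref{prop:Borel}). In all other degrees, the Anosov properties of $\sigma$-bundles are therefore completely determined. We do not decide whether non-Hitchin Borel Anosov examples exist in the remaining degrees.

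\subsection{Related work}
Davalo and Evans verify the Anosov property with cones that are nested along a geodesic flow, and they remark that their argument does not seem to reach non-Hodge $\beta$-bundles. Bronstein, Davalo and Li \cite{BDL} apply nested cones to long root slices in general Lie groups. In $\G$, these correspond to $\alpha$-bundles.

Our strategy descends instead from that of Filip \cite{Fil} and Zhang \cite{Zha} in $\mathrm{SO}_0(2,3)$; see also \cite{LZ}. They obtain exponential growth of a null flat section from the gradient of the norm of one of its components. The principle that a domain of discontinuity fibers when every critical point of a Busemann-type function is a minimum appears in the work of Davalo \cite{Dav}.

We add two ingredients. The first is the function to which this strategy is applied: the \emph{maximum} of the norms of the components in $\sL$ and in $B$. At its critical points, the terms involving $\alpha$ cancel exactly. A term involving the derivative of $\delta$ remains. The second ingredient is a sharp bound for this derivative (Lemma \ref{lem:SP}). When $\alpha=0$, that bound is the Schwarz--Pick lemma for hyperbolic derivatives of Yamashita \cite{Yam} and Beardon \cite{Bea}.

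\section{Preliminaries}
In this section, we fix notation and list the known facts that we use. We refer to \cite[Section 2]{DE2} for more detail.

\subsection{\texorpdfstring{$\G$}{G2'}-background}
The group $\G$ preserves a cross product $\times$ and a quadratic form $q$ of signature $(3,4)$ on $\R^{3,4}$. Elements of $\Pho$ are called \emph{annihilator photons}, and they are isotropic. We need two algebraic facts.
\begin{enumerate}[label=(G\arabic*)]
\item\label{G1} If $w\neq0$ is null, then $\Ann(w)=\{w'\mid w\times w'=0\}$ is an isotropic $3$-plane. A $2$-plane through $w$ is an annihilator photon exactly when it lies in $\Ann(w)$.
\item\label{G2} If $q(e)=1$, then $J=e\times\cdot$ is an orthogonal complex structure on $e^\perp$, and $Jw\in\Ann(w)$ for every null $w\in e^\perp$.
\end{enumerate}

\subsection{Anosov representations}\label{sec:anosov}
Let $s_1\geq\dots\geq s_7$ denote singular values for a Euclidean norm compatible with $q$. Then $s_4=1$ on $\G$. A representation $\rho:\Gamma\to\G$ is \emph{$P_\beta$-Anosov} if $\log s_3(\rho(\gamma))\geq c|\gamma|-C$ for some $c,C>0$ and all $\gamma\in\Gamma$. It is \emph{$P_\alpha$-Anosov} if the same holds for $\log(s_2/s_3)$. See \cite{KLP17,BPS} and \cite[Section 2.2]{DE2}.

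Such a representation has continuous equivariant limit maps $\xi^k:\partial\Gamma\to\Gr_k(\R^{3,4})$, where $k\in\{1,3,4,6\}$ for $P_\beta$ and $k\in\{2,5\}$ for $P_\alpha$. They depend continuously on $\rho$ and have the following properties \cite{GW12,GGKW,BPS}.
\begin{itemize}
\item We have $\xi^1\in\Ein^{2,3}$, $\xi^2\in\Pho$, $\xi^3=\Ann(\xi^1)$ and $\xi^{7-k}=(\xi^k)^\perp$.
\item If $y\neq y'$, then $\xi^k(y)$ is transverse to $\xi^{7-k}(y')$.
\item The attracting $k$-plane of $\rho(\gamma)$ is $\xi^k(\gamma^+)$.
\item If $\gamma_j\to y$, then the span of the $k$ longest axes of the image of the unit ball under $\rho(\gamma_j)$ converges to $\xi^k(y)$.
\end{itemize}
The domains of discontinuity are
\[
\Omega_\beta=\Ein^{2,3}\setminus\bigcup_{y\in\partial\Gamma}\PP(\xi^3(y)),\qquad
\Omega_\alpha=\Pho\setminus\bigcup_{y\in\partial\Gamma}K_{\xi^2(y)}.
\]
Here $K_\omega\cong\RP^2$ is the set of annihilator photons orthogonal to $\omega$, or equivalently meeting $\omega$ non-trivially \cite[Section 5.2]{DE1}. The action of $\Gamma$ on $\Omega_\sigma$ is proper and cocompact \cite{GW12,KLP18}. The homeomorphism type of $M_\sigma$ is constant on connected components of $P_\sigma$-Anosov representations \cite{GW12,AMTW}.

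\subsection{\texorpdfstring{$\alpha$}{alpha}-bundles and \texorpdfstring{$\beta$}{beta}-bundles}
A polystable cyclic Higgs bundle has a diagonal harmonic metric $h$ that respects the identifications $\cL_{-k}=\cL_k^{-1}$ and $\cL_3=\cL_1\cL_2$ \cite{CT24}. Let $D$ be its Chern connection and $\Psi=\Phi+\Phi^{*h}$. The flat connection $D+\Psi$ preserves the real bundle $\V^\R$, which is given in unitary frames by $z_k=\overline{z_{-k}}$.

On $\V^\R=\sL\oplus T\oplus N\oplus B$, we use the coordinates
\[
x=z_0\in\R,\qquad (t,n,b)=i\sqrt2\,(z_{-1},z_{-2},z_{-3})\in\cL_{-1}\oplus\cL_{-2}\oplus\cL_{-3}.
\]
For $w=(x,t,n,b)$, we have
\[
|w|^2=x^2+|t|^2+|n|^2+|b|^2,\qquad q(w)=x^2-|t|^2+|n|^2-|b|^2.
\]
Thus isotropic subspaces project injectively to $\sL\oplus N$. The cross product with one of the two unit vectors of $\sL$ is given by \cite[Section 2]{CT24}
\begin{equation}\label{eq:J}
J(t,n,b)=(it,in,-ib).
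\end{equation}

We regard each $w\in\R^{3,4}$ as a flat section over $\tS$, and we write $|w|_p$ for its norm at $p$. We compute in local unitary frames, with $\la z,z'\ra=\re(\bar zz')$. Writing out $D_vw=-\Psi(v)w$ by means of \eqref{eq:cyclic} gives
\begin{equation}\label{eq:flat}
\begin{aligned}
dx(v)&=-2\la\beta(v),t\ra, & D_vn&=-\alpha(v)t-\overline{\beta(v)}\,b+\overline{\delta(v)}\,\bar b,\\
D_vt&=-2\beta(v)x-\overline{\alpha(v)}\,n,\qquad & D_vb&=-\beta(v)n+\overline{\delta(v)}\,\bar n.
\end{aligned}
\end{equation}

\section{The Anosov property}\label{sec:main}
In this section, $(\V,\Phi)$ is a polystable $\beta$-bundle. We prove estimates for the Higgs field in \S\ref{sec:estimates} and study the critical points of the Lyapunov function in \S\ref{sec:lyap}. In \S\ref{sec:global}, we deduce the following result and Theorem \ref{thm:A}.

\begin{theorem}[Anosov property and fibration]\label{thm:main}
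If $d>0$, then $\rho$ is $P_\beta$-Anosov and $M_\beta$ is diffeomorphic to $\PP(\sL\oplus N)\times_S\sphere(B)$.
\end{theorem}

\subsection{Estimates for the Higgs field}\label{sec:estimates}
We identify $\mathrm TS$ with $\cL_{-1}$ using $\beta=1$. This gives $S$ a Riemannian metric whose Levi-Civita connection is $D$. We write
\[
\beta(v)=v,\qquad\alpha(v)=av,\qquad\overline{\delta(v)}=-\mu\bar v.
\]
Thus $a$ is a holomorphic section of $\cB^{-1}\K^3$, and $\delta=-\bar\mu$ is a holomorphic section of $\cB^2$. Define a real-linear endomorphism of $B$ by
\[
Mb=b+\mu\bar b,\qquad \tau:=\det M=1-|\mu|^2.
\]
It is symmetric, has eigenvalues $1\pm|\mu|$, and satisfies $M(iMb)=i\tau b$. Equations \eqref{eq:flat} become
\begin{equation}\label{eq:flatbeta}
\begin{aligned}
dx(v)&=-2\la v,t\ra, & D_vn&=-avt-\bar v\,Mb,\\
D_vt&=-2vx-\bar a\bar vn,\qquad & D_vb&=-M(vn).
\end{aligned}
\end{equation}

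We define the curvature function $K$ of a Hermitian line bundle by $[D_1,D_2]=-iK$, where the second covariant derivatives are taken in an oriented orthonormal frame. A holomorphic section $s$ then satisfies $\Delta\log|s|=-K$ away from its zeros.

The diagonal blocks of $\Psi(v)\Psi(v')$ on $T$ and on $B$ are $t\mapsto4v\la v',t\ra+|a|^2\bar vv't$ and $b\mapsto M(v\bar v'Mb)$. Flatness says that $[\Psi(1),\Psi(i)]=iK$ on each block, so
\begin{equation}\label{eq:curv}
K_{\mathrm TS}=2|a|^2-4,\qquad K_{\cB}=-K_{\cL_{-3}}=2\tau.
\end{equation}
The next bounds are of a standard type (compare \cite[Lemma 4.11]{DE1}). We include the proof in our normalization.

\begin{lemma}[Maximum principle]\label{lem:max}
We have $|a|^2\leq2$. If $d>0$, then $|\mu|<1$ everywhere. If $d=0$, then $|\mu|\equiv1$.
\end{lemma}

\begin{proof}
By \eqref{eq:curv}, away from the zeros of $\mu$ and of $a$ respectively,
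\[
\Delta\log|\mu|=4(|\mu|^2-1),\qquad\Delta\log|a|=6|a|^2-10-2|\mu|^2.
\]
Evaluating at maximum points gives $|\mu|\leq1$, and then $|a|^2\leq2$. By the strong maximum principle, either $|\mu|<1$ or $|\mu|\equiv1$. Since $\pi d=\int_S\tau$, the second case occurs exactly when $d=0$.
\end{proof}

From now until the proof of Theorem \ref{thm:A}, we assume $d>0$. Then $M$ is positive definite.

\begin{lemma}[Schwarz--Pick inequality]\label{lem:SP}
For every tangent vector $v$, we have $|D_v\mu|\leq2\tau|v|$.
\end{lemma}

\begin{proof}
Write $\partial=\frac12(D_1-iD_2)$ and $\bar\partial=\frac12(D_1+iD_2)$, so that $[\partial,\bar\partial]=K/2$. Let $\zeta=\partial\delta/\tau$ and $P=|\zeta|^2$. Since $\bar\partial\delta=0$, we must show that $P\leq4$.

We have $\bar\partial\partial\delta=-2\tau\delta$ and $\bar\partial\tau=-\delta\,\overline{\partial\delta}$. Hence
\[
\bar\partial\zeta=(P-2)\delta.
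\]
By \eqref{eq:curv}, $\zeta$ is a section of a bundle of curvature $4\tau-K_{\mathrm TS}\leq4\tau+4$. Therefore
\[
\partial\bar\partial P\geq2\la\partial\bar\partial\zeta,\zeta\ra-(2\tau+2)P+|\partial\zeta|^2+|\bar\partial\zeta|^2.
\]
Consider a positive maximum of $P$. There $\partial P=\bar\zeta\,\partial\zeta+\zeta\,\overline{\bar\partial\zeta}$ vanishes. It follows that $|\partial\zeta|=|\bar\partial\zeta|$ and $\partial\bar\partial\zeta=(P-2)\tau\zeta$. Using $|\delta|^2=1-\tau$, we obtain
\[
0\geq\tfrac12\partial\bar\partial P\geq\tau P(P-2)-(\tau+1)P+(1-\tau)(P-2)^2=(P-4)(P-1+\tau).
\]
The right side is positive when $P>4$, so $P\leq4$.
\end{proof}

\subsection{A Lyapunov function}\label{sec:lyap}
Let $Y\to S$ be the bundle of null lines in $\V^\R$. It is a closed $7$-manifold, covered by $\tS\times\Ein^{2,3}$ and foliated by the images of the leaves $\tS\times\{\ell\}$. We call a closed $5$-dimensional submanifold $Z\subset Y$ \emph{transverse} if it is transverse to this foliation. In that case, its preimage $\widetilde Z\subset\tS\times\Ein^{2,3}$ has a tautological local diffeomorphism
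\[
\dev:\widetilde Z\to\Ein^{2,3},\qquad(p,\ell)\mapsto\ell.
\]

For $s\in[0,1]$, put $M_sb=b+s\mu\bar b$ and $\tau_s=\det M_s\geq\tau$. The maps $M_s$ are positive definite and commute with each other. Let
\[
R_s(b)=|b|\,\frac{M_sb}{|M_sb|},\qquad R_s(0)=0.
\]
This map is odd and Lipschitz, and it restricts to an orientation-preserving diffeomorphism of the unit circle. Only $s=1$ is needed for Theorem \ref{thm:A}. The other values are used in \S\ref{sec:compbeta}.

\begin{definition}[Lyapunov function and vector field]
For a non-zero null vector $w=(x,t,n,b)$, let
\[
F=\max(|x|,|b|),\qquad X^s=-xt-\bar nR_s(b)\in\mathrm TS.
\]
Let $Z^s\subset Y$ be the zero set of $X^s$. We abbreviate $X=X^1$ and $Z=Z^1$.
\end{definition}

Write $X=X_{\sL}+X_B$, where $X_{\sL}=-xt$ and $X_B=-\bar nR_1(b)$. Along a flat section, \eqref{eq:flatbeta} gives the gradients
\begin{equation}\label{eq:grad}
\nabla x^2=4X_{\sL},\qquad\nabla|b|^2=2\kappa X_B,\qquad\text{where }\kappa=\frac{|Mb|}{|b|}\geq\varepsilon:=1-\max_S|\mu|.
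\end{equation}
We set $\kappa=1$ where $b=0$. We will also use the null condition in the form
\begin{equation}\label{eq:null}
x^2-|b|^2=|t|^2-|n|^2.
\end{equation}

\begin{lemma}[The zero set]\label{lem:zero}
The set $Z^s$ is the image of the smooth embedding
\[
\PP(\sL\oplus N)\times_S\sphere(B)\to Y,\qquad([x,n],u)\mapsto[\,x,\ -\bar nR_s(u),\ n,\ xu\,].
\]
\end{lemma}

\begin{proof}
The image clearly lies in $Z^s$. Conversely, $X^s=0$ implies $|x||t|=|b||n|$. By \eqref{eq:null}, this forces $|x|=|b|$ and $|t|=|n|$. Where $x\neq0$, put $u=b/x$. Where $n\neq0$, define $u$ by $R_s(u)=-tn/|tn|$. The two definitions agree on $Z^s$ wherever both apply, and they provide smooth local left inverses of the map.
\end{proof}

The following lemma contains the main computation.

\begin{lemma}[Transversality]\label{lem:transverse}
For every $s\in[0,1]$, the submanifold $Z^s$ is transverse.
\end{lemma}

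\begin{proof}
Consider a flat section through a point of $Z^s$. At this point $b=xu$ and $t=-\bar n\hat u$, where $\hat u=R_s(u)$. Note that $\la M^{-1}u,\hat u\ra>0$, because $M^{-1}M_s$ is positive definite. For each $v\neq0$, we find a smooth function that vanishes on $Z^s$ and has non-zero derivative along the flat section in the direction $v$.\medskip

\textbf{Case 1: $n=0$.} Here $t=0$ and $b\neq0$, so $X^s$ is smooth nearby. By \eqref{eq:flatbeta},
\[
D_vX^s=\big(2x^2+\overline{Mb}\,R_s(b)\big)v.
\]
The coefficient has positive real part, so $D_vX^s\neq0$.\medskip

\textbf{Case 2: $x=0$.} Here $t,n\neq0$. Extend $u$ to a neighborhood in $Y$ by $R_s(u)=-tn/|tn|$. Then $b-xu$ vanishes on $Z^s$, and
\[
D_v(b-xu)=-M(vn)-2\la vn,\hat u\ra u.
\]
Suppose this is zero. Applying $M^{-1}$ and pairing with $\hat u$ gives $\la vn,\hat u\ra(1+2\la M^{-1}u,\hat u\ra)=0$. Hence $M(vn)=0$, so $v=0$.\medskip

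\textbf{Case 3: $x\neq0$ and $n\neq0$.} The functions
\[
\varphi=x^2-|b|^2,\qquad\theta=\arg\big(-x\,t\,n\,\overline{M_sb}\big)
\]
vanish on $Z^s$. Put $k=2\hat u+Mu$, which is non-zero since $\la k,u\ra>0$. Then $d\varphi(v)=2x\la vn,k\ra$. The kernel of $d\varphi$ is spanned by $v=ik/n$, and we claim that for this vector
\begin{equation}\label{eq:key}
x\,d\theta(v)>0.
\end{equation}
We have
\[
d\theta(v)=\im\Big(\frac{D_vt}{t}+\frac{D_vn}{n}\Big)-\im\frac{D_v(M_sb)}{M_sb}.
\]
The terms containing $a$ are $-\bar a\bar vn/t$ and $-avt/n$. They are complex conjugates because $|t|=|n|$, so they do not contribute. The rest of the first summand is
\[
\frac{x}{|n|^2}\im\big(2vn\,\overline{\hat u}-\overline{vn}\,Mu\big)=\frac{x}{|n|^2}\im(vn\,\bar k)=x|v|^2.
\]
For the second summand, the identity $M_s(iz)=i\tau_sM_s^{-1}z$ gives
\[
D_v(M_sb)=-M_sM(ik)+s(D_v\mu)\bar b=-i\tau\tau_sM_s^{-1}M^{-1}k+s(D_v\mu)\bar b.
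\]
Write $\kappa_s=|M_su|$. Dividing by $M_sb=xM_su$ and using Lemma \ref{lem:SP}, we find
\[
x\,d\theta(v)\geq x^2|v|^2+\frac{\tau\tau_s}{\kappa_s^2}\la M^{-1}k,u\ra-\frac{2\tau|x||v|}{\kappa_s}.
\]
Finally, $\tau_s\geq\tau$ and $\la M^{-1}k,u\ra=1+2\la M^{-1}u,\hat u\ra>1$. Therefore
\[
x\,d\theta(v)>\Big(|x||v|-\frac{\tau}{\kappa_s}\Big)^2\geq0.\qedhere
\]
\end{proof}

\begin{lemma}[Zeros are minima]\label{lem:min}
Along a non-zero null flat section, every zero $p\in\tS$ of $X$ is a strict local minimum of $F$.
\end{lemma}

\begin{proof}
We follow the same three cases, with $s=1$. In Case 1, $x^2$ has a critical point at $p$, with Hessian $v\mapsto8x^2|v|^2$. This suffices, since $F\geq|x|$ with equality at $p$. In Case 2, $F(p)=0$, and $p$ is a non-degenerate zero of $b$.

In Case 3, the set $\{\varphi=0\}$ is a smooth curve $c$ near $p$. Parametrize it so that $c(0)=p$ and $c'(0)=v=ik/n$. Now $k=(2+\kappa)\hat u$ and $X_{\sL}=x\bar n\hat u$ at $p$, so
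\[
v=\frac{2+\kappa}{x|n|^2}\,iX_{\sL}.
\]
Along $c$, we have $|X_{\sL}|=|X_B|$ by \eqref{eq:null}, and hence $X=(1-e^{-i\theta})X_{\sL}$. Thus $D_vX=i\,d\theta(v)X_{\sL}$, and \eqref{eq:key} gives
\[
\la D_vX,v\ra=(2+\kappa)\,x\,d\theta(v)>0.
\]
On the other hand, $F^2=x^2=|b|^2$ along $c$, so \eqref{eq:grad} yields
\[
\la X,c'\ra=\Big(\frac14+\frac1{2\kappa}\Big)(F^2\circ c)'.
\]
It follows that $F\circ c$ has a strict local minimum at $0$.

Extend $X_{\sL}(p)=-X_B(p)$ to a smooth vector field. Near $p$, its flow lines cross $c$ transversely. Along them $x^2$ strictly increases and $|b|^2$ strictly decreases. On each short flow line, $F$ therefore has a strict minimum at the crossing with $c$. The lemma follows.
\end{proof}

\subsection{Growth of flat sections}\label{sec:global}
For a non-zero null vector $w\in\R^{3,4}$, consider the vector field $V_w=X/|w|^2$ on $\tS$. It is locally Lipschitz and has norm at most one, so it is complete.

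\begin{lemma}[Monotonicity]\label{lem:mono}
Along every orbit of $V_w$, we have $(F^2)'\geq\varepsilon|V_w|^2F^2$ almost everywhere.
\end{lemma}

\begin{proof}
If $|x|\geq|b|$, then $|X_{\sL}|\geq|X_B|$ by \eqref{eq:null}. Hence
\[
2\la X_{\sL},X\ra=|X|^2+|X_{\sL}|^2-|X_B|^2\geq|X|^2.
\]
In the same way, $2\la X_B,X\ra\geq|X|^2$ if $|b|\geq|x|$. By \eqref{eq:grad}, whichever of $x^2$ and $|b|^2$ realizes the maximum has derivative at least $\varepsilon|X|^2/|w|^2=\varepsilon|V_w|^2|w|^2$. We conclude since $|w|\geq F$.
\end{proof}

\begin{proposition}[Dichotomy for null flat sections]\label{prop:dich}
There are constants $c_0,C_0>0$ such that every non-zero null vector $w$ satisfies one of the following.
\begin{enumerate}[label=(\roman*)]
\item The field $V_w$ has exactly one zero $p_0$, and $|w|_p\geq C_0^{-1}e^{c_0\dist(p_0,p)}|w|_{p_0}$ for all $p\in\tS$.
\item The field $V_w$ has no zero, and $\inf_{p\in\tS}|w|_p=0$.
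\end{enumerate}
\end{proposition}

\begin{proof}
The submanifold $Z$ is compact and transverse. Hence, for some $r>0$, the leafwise discs of radius $3r$ centered on $Z$ form a tubular neighborhood of $Z$ in $Y$. In particular, distinct zeros of $V_w$ are at distance at least $3r$. The continuous functions $|X|/|w|^2$ and $F/|w|$ on $Y$ are positive off $Z$. By compactness, there is $c>0$, independent of $w$, such that
\begin{equation}\label{eq:far}
|V_w|\geq c\quad\text{and}\quad F\geq c|w|\qquad\text{at distance at least $r$ from all zeros of $V_w$.}
\end{equation}

If $V_w$ has no zero, then $F\to0$ along any backward orbit, by Lemma \ref{lem:mono} and \eqref{eq:far}. Since $F\geq c|w|$, this gives (ii).

Now let $p_0$ be a zero. Define the \emph{basin} of a zero to be the set of points whose backward orbit converges to it. Zeros are isolated strict local minima of $F$, and $F$ increases strictly along non-constant orbits. By Lyapunov's stability theorem, every basin is open. Let $W$ be the basin of $p_0$. We claim that $W=\tS$.

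Suppose not. Then $\partial W$ is a non-empty closed invariant set. It contains no zero, since basins are open and pairwise disjoint. Choose a small closed disc $W_0\subset W$ around $p_0$. Every backward orbit from $W\setminus W_0$ crosses $\partial W_0$, so
\[
F\geq\min_{\partial W_0}F>0\quad\text{on }\partial W.
\]
Take a backward orbit in $\partial W$. By Lemma \ref{lem:mono}, the integral of $|V_w|^2$ along it is finite. By \eqref{eq:far}, it spends a finite total time outside the $r$-discs around the zeros. Passing from one such disc to another takes time at least $r$, so the orbit is bounded. Its limit set is then a non-empty invariant subset of $\partial W$ on which $F$ is constant. Such a set consists of zeros, which is a contradiction.

Thus $W=\tS$, and $p_0$ is the only zero. Suppose $\dist(p_0,p)\geq r$. The backward orbit of $p$ first reaches the circle of radius $r$ around $p_0$ at a point $p_1$, after a time at least $\dist(p_0,p)-r$. By Lemma \ref{lem:mono} and \eqref{eq:far},
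\[
|w|_p\geq F(p)\geq e^{\frac12\varepsilon c^2(\dist(p_0,p)-r)}F(p_1)\geq c\,e^{\frac12\varepsilon c^2(\dist(p_0,p)-r)}|w|_{p_1}.
\]
Since $\Psi$ is bounded, the norms at two points at distance at most $r$ are uniformly comparable. This proves (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $p_0\in\tS$ and a unit vector $u\in B_{p_0}$. Give $\R^{3,4}$ the norm $\|\cdot\|=|\cdot|_{p_0}$. The vectors $(x,-\bar nR_1(u),n,xu)$ at $p_0$ form an isotropic \emph{linear} subspace $\Pi$ of dimension three, and $X$ vanishes on it. By Proposition \ref{prop:dich}, for all $w\in\Pi$ and $\gamma\in\Gamma$,
\[
\|\rho(\gamma)w\|=|w|_{\gamma^{-1}p_0}\geq C_0^{-1}e^{c_0\dist(p_0,\gamma p_0)}\|w\|.
\]
The min-max principle gives $s_3(\rho(\gamma))\geq C_0^{-1}e^{c_0\dist(p_0,\gamma p_0)}$. Hence $\rho$ is $P_\beta$-Anosov.

By Lemma \ref{lem:transverse} and the uniqueness of zeros, $\dev:\widetilde Z\to\Ein^{2,3}$ is an equivariant diffeomorphism onto an open set $O$. In view of Lemma \ref{lem:zero}, it remains to show that $O=\Omega_\beta$.

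If $w\in\xi^3(\gamma^+)$, then $|w|_{\gamma^jp_0}=\|\rho(\gamma)^{-j}w\|\to0$ as $j\to\infty$. So $[w]\notin O$ by Proposition \ref{prop:dich}(i). Such lines are dense in the complement of $\Omega_\beta$, and $O$ is open. Hence $O\subset\Omega_\beta$.

Conversely, suppose $[w]\notin O$. By Proposition \ref{prop:dich}(ii) and cocompactness, $\rho(\gamma_j)^{-1}w\to0$ for some sequence $(\gamma_j)$. We may assume that $\gamma_j\to y\in\partial\Gamma$. Let $E_j$ be the span of the three longest axes of the image of the unit ball under $\rho(\gamma_j)$. Since $s_4=1$, the distance from $w$ to $E_j$ is at most $\|\rho(\gamma_j)^{-1}w\|$. As $E_j\to\xi^3(y)$, we get $w\in\xi^3(y)$. Hence $[w]\notin\Omega_\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Only the known case $d=0$ remains, and we include an argument for completeness. By Lemma \ref{lem:max}, the holomorphic section $\delta$ has constant norm one, so it is parallel. By \eqref{eq:flatbeta}, $\ker M\subset B$ is then a flat line subbundle. Hence a subgroup $\Gamma'$ of index at most two fixes a vector $u$ with $q(u)=-1$. It also preserves the $\pm1$-eigenspaces of $u\times\cdot$, which are complementary isotropic $3$-planes in $u^\perp$.

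Suppose that $\rho$ is $P_\beta$-Anosov. For each non-trivial $\gamma\in\Gamma'$, the attracting line of $\rho(\gamma)$ lies in one of these two $3$-planes. By density and connectedness, all of $\xi^1(\partial\Gamma)$ lies in one of them. This contradicts transversality of the limit maps.
\end{proof}

\section{Limits of Frenet frames}
We first locate the limit maps relative to the Frenet splitting.

\begin{lemma}[Position of the $\beta$-limit set]\label{lem:position}
Consider a polystable $\beta$-bundle with $d>0$. For all $p\in\tS$ and $y\in\partial\Gamma$, we have $\xi^3(y)\cap(T_p\oplus N_p)=0$ and $\xi^1(y)\not\subset\sL_p^\perp$.
\end{lemma}

\begin{proof}
Since $\dev(\widetilde Z)=\Omega_\beta$, the map $X$ at $p$ has no zero on $\xi^3(y)\setminus\{0\}$. It vanishes on all null vectors of $T_p\oplus N_p$, which gives the first claim.

Suppose $\xi^1(y)$ is spanned by $w=(0,t,n,b)$. By \ref{G2} and \eqref{eq:J}, the loop
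\[
w_\vartheta=(0,e^{i\vartheta}t,e^{i\vartheta}n,e^{-i\vartheta}b)
\]
lies in $\xi^3(y)\setminus\{0\}$. Its image $X(w_\vartheta)=-e^{-i\vartheta}\bar nR_1(e^{-i\vartheta}b)$ has winding number $-2$ around the origin. This is impossible, because $\xi^3(y)\setminus\{0\}$ is simply connected.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:E}]
We use \cite[Proposition 4.1]{DE2}. It states that a continuous equivariant map $\tS\to\Gr_k(\R^7)$ whose values are transverse to every $\xi^{7-k}(y)$ extends continuously to $\partial\Gamma$ by $\xi^k$. Lemma \ref{lem:position} verifies this hypothesis for $T\oplus N$ and $T\oplus N\oplus B$. Taking orthogonal complements verifies it for $\sL\oplus B$ and $\sL$.
\end{proof}

For $\alpha$-bundles, we use the following result of Davalo and Evans.

\begin{theorem}[{\cite[Theorem A(ii) and \S3.2.2]{DE2}}]\label{thm:DE}
The representation associated to a polystable $\alpha$-bundle is $P_\alpha$-Anosov. Moreover, at every $p\in\tS$, each non-zero vector of each $\xi^2(y)$ satisfies $|t|^2+|n|^2>x^2+|b|^2$.
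\end{theorem}

For null vectors, this inequality is equivalent to $|n|>|b|$.

\begin{proposition}[The other simple root]\label{prop:Borel}
If the representation associated to a polystable $\sigma$-bundle of degree $d$ is both $P_\alpha$-Anosov and $P_\beta$-Anosov, then $g-1$ divides $d$.
\end{proposition}

\begin{proof}
Consider the circle bundle $\pi:Q=\Gamma\backslash(\tS\times\partial\Gamma)\to S$, which is isomorphic to $\mathrm T^1S$. The kernel of $\pi^*$ on $H^2(S,\Z)=\Z$ is $(2g-2)\Z$. In both families, the Euler number of $N\cong\cL_{-2}$ is congruent to $-d$ modulo $2g-2$.

We claim that $\pi^*N$ has a line subbundle. If $\sigma=\alpha$, then $\xi^1(y)\subset\xi^2(y)$ projects to a line in $N_p$ by Theorem \ref{thm:DE}. If $\sigma=\beta$, then $d>0$, and $\xi^2(y)\cap\sL_p^\perp$ is a null line by Lemma \ref{lem:position}. It again projects to a line in $N_p$.

Reflection in this subbundle reverses the orientation of $\pi^*N$. Hence twice the Euler class of $\pi^*N$ vanishes, and $2g-2$ divides $2d$.
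\end{proof}

\section{Comparison of geometric structures}
In this section, we prove Theorem \ref{thm:C} and Corollary \ref{cor:D}.

\subsection{For \texorpdfstring{$\beta$}{beta}-bundles}\label{sec:compbeta}
Let $\Psi_0$ be obtained from $\Psi$ by deleting the terms in $\alpha$ and $\delta$. The geometric structure of \cite{DE1} is given by the tautological map on the \emph{base of pencil} manifold
\[
\mathscr M_\beta=\{[w]\in Y\mid h(\Psi_0(v)w,w)=0\text{ for all }v\}=\{[w]\in Y\mid 2xt+\bar nb=0\}.
\]
We join it to $Z$ through transverse submanifolds.

\begin{lemma}[Interpolation]\label{lem:interp}
Suppose $d>0$. The sets $\{\lambda xt+\bar nb=0\}\subset Y$, for $1\leq\lambda\leq2$, form a smooth family of transverse submanifolds joining $Z^0$ to $\mathscr M_\beta$.
\end{lemma}

\begin{proof}
Put $G=-\lambda xt-\bar nb$. It suffices to show that the leafwise derivative of $G$ is invertible at its zeros. For a unit vector $v$, \eqref{eq:flatbeta} gives
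\[
\la D_vG,v\ra=2\lambda\la v,t\ra^2+2\lambda x^2+\la Mb,b\ra+\la M(vn),vn\ra+\re\big(\bar a\bar v^2(\lambda xn+\bar tb)\big).
\]
At a zero, $(x,n)\neq0$ and $(t,b)=(-\bar nz,\lambda xz)$ for some $z$. The null condition reads $|z|^2(\lambda^2x^2+|n|^2)=x^2+|n|^2$. Thus
\[
|\lambda xn+\bar tb|=\lambda|x||n|\,\frac{(\lambda^2-1)x^2}{\lambda^2x^2+|n|^2}\leq\frac{\lambda^2-1}{2}\,x^2.
\]
By Lemma \ref{lem:max}, $|a|(\lambda^2-1)/2<2\lambda$ for $1\leq\lambda\leq2$. Hence $\la D_vG,v\ra>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}(i)]
The first assertion is Theorem \ref{thm:main}, since conjugation identifies $\sphere(B)$ with $\sphere(\cB)$.

For the second, let $(Z_r)_{r\in[0,1]}$ be any smooth family of transverse submanifolds. By transversality, its total space in $Y\times[0,1]$ carries a unique tangent vector field of the form $\partial_r+v$, with $v$ tangent to the leaves. The flow of this field gives a diffeomorphism $Z_0\to Z_1$ that moves points along leaves. It lifts to a diffeomorphism $\widetilde Z_0\to\widetilde Z_1$ commuting with $\dev$.

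Apply this to the families in Lemmas \ref{lem:transverse} and \ref{lem:interp}. Since $\dev:\widetilde Z\to\Omega_\beta$ is a diffeomorphism, the same holds for $\mathscr M_\beta$.
\end{proof}

\begin{remark}\label{rem:fiber}
In \cite{DE1,DE2}, the fiber of $\mathscr M_\beta$ is described as $\Ein^{2,1}=(\sphere^2\times\sphere^1)/\pm1$. This space has the same double cover as $\RP^2\times\sphere^1$. However, the vector $(x,-\bar nz,n,2xz)$ is odd in $(x,n)$ for fixed $z$, so the deck transformation acts trivially on the circle factor. The fiber is therefore $\RP^2\times\sphere^1$.
\end{remark}

\subsection{For \texorpdfstring{$\alpha$}{alpha}-bundles}
Let $(\V,\Phi)$ be a polystable $\alpha$-bundle, and give $S$ the metric $|v|=|\alpha(v)|$. For a null flat section, we now use the function
\[
f=|t|^2-x^2=|n|^2-|b|^2.
\]

\begin{lemma}[Positivity]\label{lem:f}
If $w\in N_p\oplus B_p$ is null and non-zero, then $f>0$ on $\tS\setminus\{p\}$.
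\end{lemma}

\begin{proof}
When we differentiate $|t|^2-x^2$ using \eqref{eq:flat}, the terms in $\beta$ cancel and $df(v)=-2\la\alpha(v)t,n\ra$. Hence $|\nabla f|=2|t||n|\geq2f$ wherever $f>0$.

At $p$, the quantities $x$, $t$ and $dx$ vanish, while $|D_vt|=|n||v|$ with $n\neq0$. So $p$ is a non-degenerate local minimum of $f$, with value $0$. For small $\eta>0$, the component of $\{f\leq\eta\}$ containing $p$ is a closed disc $W_0$, on which $f>0$ away from $p$.

Flow $\partial W_0$ forward along $\nabla f/|\nabla f|$. The orbits exist for all times $s\geq0$, and $f\geq\eta e^{2s}$ along them. The union of $W_0$ and these orbits is open. It is also closed, since a bound on $f$ bounds the flow time. It is therefore all of $\tS$.
\end{proof}

Let $Z_\alpha\to S$ be the bundle of annihilator photons in $\V^\R$ that meet $N\oplus B$ non-trivially. Let $\mathscr C\to S$ be the bundle of $J$-invariant isotropic $2$-planes in $N\oplus B$. By \ref{G2}, these planes are annihilator photons. By \eqref{eq:J}, they are the graphs $b=z\bar n$, where $z$ is a unit element of $\cL_{-2}\cL_{-3}=(\cT^3\K^2)^{-1}$. Thus $\mathscr C\cong\sphere(\cT^3\K^2)$.

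\begin{lemma}[Structure of $Z_\alpha$]\label{lem:Zalpha}
The space $Z_\alpha$ is homeomorphic over $S$ to $\Gr_2(\sL\oplus N)\times_S\mathscr C$. Moreover, $|n|=|b|$ on every photon in $Z_\alpha$.
\end{lemma}

\begin{proof}
Let $I$ be the compact space of pairs $(\omega,\omega_0)$ over a common point of $S$, where $\omega$ is an annihilator photon, $\omega_0\in\mathscr C$, and $\omega\cap\omega_0\neq0$. If $0\neq w\in\omega\cap\omega_0$, then both planes lie in $\Ann(w)$. By \ref{G1}, this $3$-plane projects isomorphically onto $\sL\oplus N$, and $\omega_0$ is the preimage of $N$.

The projection $I\to Z_\alpha$ is onto, since a null $w\in N\oplus B$ lies in $\mathrm{span}(w,Jw)\in\mathscr C$. It is also injective. Indeed, distinct elements of $\mathscr C$ intersect trivially, so a photon meeting two of them lies in $N\oplus B$. It would then equal both.

Next, map $I$ to $\Gr_2(\sL\oplus N)\times_S\mathscr C$ by replacing $\omega$ with its projection $H\subset\sL\oplus N$. This map is bijective. If $H=N$, then necessarily $\omega=\omega_0$. Otherwise, $\omega\cap\omega_0$ must be the line $\R w\subset\omega_0$ lying over $H\cap N$, and $\omega$ is the unique plane in $\Ann(w)$ lying over $H$. By compactness, both bijections are homeomorphisms.

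Finally, $\omega\perp\omega_0$ because $\Ann(w)$ is isotropic. A vector orthogonal to the graph $b=z\bar n$ satisfies $|n|=|b|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}(ii)]
Consider the tautological map $\dev:\widetilde Z_\alpha\to\Pho$. A photon $\omega$ in the fiber over $p$ contains a non-zero null vector of $N_p\oplus B_p$. By Lemma \ref{lem:f}, this vector has $|n|>|b|$ at every $p'\neq p$. By Lemma \ref{lem:Zalpha}, $\omega$ does not lie in the fiber over $p'$. Hence $\dev$ is injective. By invariance of domain, it is a homeomorphism onto an open set $O$.

Theorem \ref{thm:DE} and Lemma \ref{lem:Zalpha} show that no photon of $O$ meets any $\xi^2(y)$. Thus $O\subset\Omega_\alpha$. The quotient $\rho(\Gamma)\backslash O$ is compact, so it is both open and closed in $M_\alpha$.

The sets $K_{\xi^2(y)}$ are pairwise disjoint. Indeed, a photon in two of them would contain a non-zero vector of one limit photon that is orthogonal to the other. So the complement of $\Omega_\alpha$ is an $\RP^2$-bundle over $\partial\Gamma$. It has topological dimension three, so it cannot separate the connected $5$-manifold $\Pho$ \cite[Chapter IV]{HW}. Hence $\Omega_\alpha$ is connected and $O=\Omega_\alpha$. We conclude by Lemma \ref{lem:Zalpha}, as $\Gr_2(\sL\oplus N)\cong\PP(\sL\oplus N)$.
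\end{proof}

\begin{remark}\label{rem:euler}
The line bundle $\mathrm{Hom}_{\mathbb C}(N,B)$ is identified with $\cT^3\K^3$ in \cite{DE2}. That is the bundle $\mathrm{Hom}(\cL_{-2},\cL_3)\otimes\K$ of which $\delta$ is a section, whereas $\mathrm{Hom}(\cL_{-2},\cL_3)=\cT^3\K^2$. The Euler number $3d+4g-4$ takes both signs, so the proof of Corollary \ref{cor:D} needs a second invariant.
\end{remark}

Let $\hat\Omega_\sigma$ be the double cover of $\Omega_\sigma$ obtained by orienting the lines or the photons.

\begin{corollary}[Fundamental group of the domain]\label{cor:pi1}
In both cases of Theorem \ref{thm:C}, $\hat\Omega_\sigma$ is homeomorphic to $\tS\times\sphere^2\times\sphere^1$. In particular, $\pi_1(\hat\Omega_\sigma)\cong\Z$, and the finite normal subgroup of $\pi_1(\hat\Omega_\sigma)$ that appears in \cite[\S5.3]{DE2} is trivial.
\end{corollary}

\begin{proof}
In Lemmas \ref{lem:zero} and \ref{lem:Zalpha}, orienting the line or the photon amounts to orienting its projection to $\sL\oplus N$. All bundles over $\tS$ are trivial.
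\end{proof}

\subsection{Connected components of Anosov representations}

\begin{proof}[Proof of Corollary \ref{cor:D}]
By Theorem \ref{thm:C}, $M_\sigma$ is an $\RP^2$-bundle over a circle bundle $E\to S$. The Euler number of $E$ is $e=d$ if $\sigma=\beta$, and $e=3d+4g-4$ if $\sigma=\alpha$. This $\RP^2$-bundle has the section $\PP(\sL)$, so $\pi_1M_\sigma\cong\Z/2\Z\times\pi_1E$ and
\[
H_1(M_\sigma,\Z)\cong\Z/2\Z\oplus\Z/e\Z\oplus\Z^{2g}.
\]
Hence $|e|$ is constant on connected components of $P_\sigma$-Anosov representations. This settles the case $\sigma=\beta$.

Let $\sigma=\alpha$, and suppose that degrees $d\neq d'$ occur in one component. Then $e=-e'$, that is, $d+d'=-\frac43(2g-2)$. On the manifold $Q$ from Proposition \ref{prop:Borel}, the limit map $\xi^2$ defines a plane bundle whose isomorphism class is constant on the component. By Theorem \ref{thm:DE}, this bundle is isomorphic to $\pi^*N$. Comparing Euler classes gives $d\equiv\pm d'$ modulo $2g-2$.

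Since $2g-2$ does not divide $d+d'$, it divides $d-d'$. However, $d,d'\geq-(2g-2)$, so both lie in $[-(2g-2),-\frac13(2g-2)]$. This interval has length less than $2g-2$, which is a contradiction.
\end{proof}

\end{document}
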